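\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\Pword}{\operatorname{Pword}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}

\title[Descent tops and pinnacles by insertion]{Descent Tops and Pinnacles
by Insertion:\\ A Short Proof for 2143 and 3421}
\author{Claude}
\date{Autonomous unpublished manuscript}

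\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dong, Liu, and Zhao
that some bijection from $2143$-avoiding to $3421$-avoiding permutations
keeps the set of descent tops and reverses the sequence of pinnacles. Our
bijection also keeps the ascent tops, so it recovers the stronger theorem of
Zhang and Zhao. When a permutation is assembled from its smallest letter
upward, avoidance of $2143$ or of $1243$ amounts to a bound on the index of
the block that receives each letter. A cyclic shift of these indices gives
an isomorphism between the two resulting generating trees, and reversal
completes the construction.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:introduction}

Let $\Av_n(\tau)$ be the set of permutations of $[n]=\{1,\ldots,n\}$ having
no subsequence in the same relative order as the pattern $\tau$. In a word
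$w$ with distinct letters, a letter is a \emph{descent top} if it has a
smaller right neighbor, an \emph{ascent top} if it has a smaller left
neighbor, and a \emph{pinnacle} if it has both. We denote the sets of
descent tops and ascent tops by $\DT(w)$ and $\AT(w)$, the subword formed
by the pinnacles by $\Pword(w)$, and the reversal of $w$ by $\rev(w)$.

One case of a conjecture of Burstein~\cite[Conjecture~11]{Burstein} says
that $\DT$ is equidistributed on $\Av_n(2143)$ and $\Av_n(3421)$. It
contains a conjecture of Burstein and Jones~\cite[Conjecture~5.1]{BJ} about
Dumont permutations. Two proofs have appeared. Dong, Liu, and
Zhao~\cite[Theorem~1.1]{DLZ} found a bijection that preserves $\DT$ and
reverses $\Pword$. They use an involution on Cartesian trees and a system of
exchanges, whose two normal forms they characterize and prove unique. Zhang
and Zhao~\cite[Theorem~1.1]{ZZ} found a bijection that preserves $\AT$ as
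well. Adapting a block decomposition of Zhou, Zang, and Yan~\cite{ZZY}, they
sort blocks of the permutation in $n$ successive rounds. They follow the
structure of the intermediate permutations through two inductions, prove
that each round can be undone, and deduce surjectivity from the known
equality $|\Av_n(2143)|=|\Av_n(3421)|$.

We give a simpler proof of the stronger statement.

\begin{theorem}\label{thm:main}
Let $n\ge0$. Some bijection $\Phi:\Av_n(2143)\to\Av_n(3421)$ satisfies
\[
  \DT(\Phi(\pi))=\DT(\pi),\qquad
  \AT(\Phi(\pi))=\AT(\pi),\qquad
  \Pword(\Phi(\pi))=\rev\bigl(\Pword(\pi)\bigr)
\]
for all $\pi\in\Av_n(2143)$. Thus $\pi$ and $\Phi(\pi)$ also have the same
set of pinnacles.
\end{theorem}

Our map is $\Phi=\rev\circ\,\Theta$, where $\Theta$ takes $\Av_n(2143)$ to
$\Av_n(1243)$. We build $\pi$ and $\Theta(\pi)$ side by side, inserting the
letters $1,2,\ldots,n$ in turn. At each step the two sides offer equally
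many places for the new letter. If that letter is a descent top of $\pi$, it
takes the corresponding place in $\Theta(\pi)$. Otherwise it takes the next
place in cyclic order. Letters are never rearranged after insertion, so the
proof reduces to checking a single step (Lemma~\ref{lem:shift}). Bijectivity
is automatic, since a cyclic shift is invertible.

The insertion procedure is that of Fran\c{c}on and Viennot~\cite{FV}.
Versions of it were applied to pattern classes by Albert, Linton, and
Ru\v{s}kuc~\cite{ALR}, and to descent tops by
Burstein~\cite[Section~3]{Burstein}. Proving Wilf-equivalences, including
the unrefined one here, by an isomorphism of generating trees is the method
of West~\cite{West}. Our avoidance criterion, Lemma~\ref{lem:avoidance}, is
the mirror image of \cite[Lemma~2.1]{ZZ}, and that paper also composes
reversal with a map interchanging $\DT$ and $\AT$. The new ingredient is
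Lemma~\ref{lem:shift}. The proof below assumes no result from these works.

\begin{example}\label{ex:preview}
Our construction gives
\[
  1724653\xrightarrow{\ \Theta\ }3726415\xrightarrow{\ \rev\ }5146273.
\]
The first and last words have descent tops $5,6,7$ and ascent tops $4,6,7$,
and the pinnacle word changes from $76$ to $67$. The bijections of
\cite{DLZ} and \cite{ZZ} send $1724653$ to $5361274$ and $5361724$,
respectively, so the three maps are distinct.
\end{example}

Section~\ref{sec:insertions} describes the insertions, and
Section~\ref{sec:avoidance} determines which of them each pattern allows.
Section~\ref{sec:bijection} matches the allowed insertions and proves
Theorem~\ref{thm:main}. Section~\ref{sec:consequences} collects some
consequences.

\section{Block lists and insertions}\label{sec:insertions}

\subsection{The insertion tree}

\begin{definition}\label{def:list}
A \emph{block list} of size $v$ is a sequence $A=A_1\mid\cdots\mid A_k$ of
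nonempty words, called \emph{blocks}, whose concatenation is a permutation
of $[v]$. For $v\ge1$, write the block containing $v$ as $LvR$. The
\emph{parent} of the list is obtained by replacing this block with $L\mid R$
and discarding empty words.
\end{definition}

The block lists form a tree whose root is the empty list. If
$A=A_1\mid\cdots\mid A_k$ has size $v-1$, then its children, each listed
once, are
\[
\begin{array}{c|l|l}
\text{type }(\ell,r) & \text{child} & \text{index }c\\ \hline
(0,0) & \cdots\mid A_{c-1}\mid v\mid A_c\mid\cdots & 1\le c\le k+1\\
(1,0) & \cdots\mid A_{c-1}\mid A_c\,v\mid A_{c+1}\mid\cdots & 1\le c\le k\\
(0,1) & \cdots\mid A_{c-1}\mid v\,A_c\mid A_{c+1}\mid\cdots & 1\le c\le k\\
(1,1) & \cdots\mid A_{c-1}\mid A_c\,v\,A_{c+1}\mid A_{c+2}\mid\cdots
      & 1\le c\le k-1.
\end{array}
\]
The \emph{type} records whether $v$ has a left neighbor ($\ell=1$) and a
right neighbor ($r=1$) within its block. The \emph{index} $c$ is the
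position of that block among the $k+1-\ell-r$ blocks of the child.

\subsection{The statistics}

We regard a permutation $\pi$ of $[n]$, $n\ge1$, as a list with one block.
Its ancestor of size $v$, denoted by $\pi_{\le v}$, consists of the maximal
factors of $\pi$ whose letters are at most $v$. Hence, if the step from
$\pi_{\le v-1}$ to $\pi_{\le v}$ has type $(\ell,r)$, then
\begin{equation}\label{eq:type}
  v\in\AT(\pi)\iff\ell=1,\qquad v\in\DT(\pi)\iff r=1.
\end{equation}
Pinnacles can be followed block by block. If $L$ and $R$ are nonempty words
with letters smaller than $v$, then
\begin{equation}\label{eq:pinnacles}
\begin{gathered}
  \Pword(Lv)=\Pword(L),\qquad \Pword(vR)=\Pword(R),\\
  \Pword(LvR)=\Pword(L)\,v\,\Pword(R).
\end{gathered}
\end{equation}

\section{Pattern avoidance and allowed insertions}\label{sec:avoidance}

For a block list $A=A_1\mid\cdots\mid A_k$, let $\inc(A)$ be the largest
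$j\in\{0,\ldots,k\}$ for which the concatenation $A_1\cdots A_j$ is an
increasing word. Define $\dec(A)$ in the same way with decreasing words.

\begin{definition}\label{def:trees}
The tree $\cI$ consists of the block lists that can be reached from the root
when every step, from a list $A$ to a child of $A$, is required to have
index $c\le\inc(A)+1$. The tree $\cD$ is defined likewise by the requirement
$c\le\dec(A)+1$.
\end{definition}

\begin{lemma}[Avoidance criterion]\label{lem:avoidance}
A nonempty permutation lies in $\cI$ exactly when it avoids $2143$, and in
$\cD$ exactly when it avoids $1243$.
\end{lemma}

\begin{proof}
Fix a letter $v$ of a permutation $\pi$. Put $A=\pi_{\le v-1}$, and let $c$
be the index of its child $\pi_{\le v}$. The word $W=A_1\cdots A_{c-1}$
consists of those letters smaller than $v$ that lie to the left of $v$ in
$\pi$ and are separated from it by a letter larger than $v$. So no
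occurrence of $2143$ ends at $v$ if and only if $W$ is increasing, that is,
$c-1\le\inc(A)$. Similarly, no occurrence of $1243$ ends at $v$ if and only
if $W$ is decreasing, that is, $c-1\le\dec(A)$. Now let $v$ range over all
letters.
\end{proof}

\section{Cyclic shifts and the bijection}\label{sec:bijection}

\subsection{Matching the children}

\begin{definition}\label{def:match}
Let $A$ and $B$ be block lists of equal size with equally many blocks. We
say that $A$ \emph{matches} $B$ if
\[
  \inc(A)=\dec(B)
  \qquad\text{and}\qquad
  \Pword(A_i)=\Pword(B_i)\quad\text{for all }i.
\]
\end{definition}

\begin{lemma}[Cyclic shift]\label{lem:shift}
Suppose that $A$ matches $B$, that each has $k$ blocks, and that
$j=\inc(A)=\dec(B)$. Fix a type $(\ell,r)$ and put
\begin{equation}\label{eq:m}
  m=\min(j+1,\ k+1-\ell-r).
\end{equation}
For $1\le c\le m$, let $A^c$ be the child of $A$ of type $(\ell,r)$ and
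index $c$, and let $B^c$ be the child of $B$ of type $(r,\ell)$ and index
$c$. Then $A^c$ matches $B^{c^*}$, where
\[
  c^*=\begin{cases}
    c,   & r=1,\\
    c+1, & r=0\text{ and }c<m,\\
    1,   & r=0\text{ and }c=m.
  \end{cases}
\]
\end{lemma}

\begin{proof}
Both children have $k+1-\ell-r$ blocks and the same new letter $v$, which
exceeds all other letters. We first show that $\inc(A^c)=\dec(B^{c^*})$.

\smallskip
\noindent\emph{Case 1: $r=1$.}
The $c$th block of $A^c$ contains a descent, and the $c$th block of $B^c$
contains an ascent. The preceding $c-1\le j$ blocks are unchanged on both
sides. Thus $\inc(A^c)=\dec(B^c)=c-1$.

\smallskip
\noindent\emph{Case 2: $r=0$ and $c<m$.}
Here $1\le c\le j$. The first $c$ blocks of $A^c$ form an increasing word
that ends in $v$. The first $c$ blocks of $B^{c+1}$ form a nonempty
decreasing word that is followed by $v$. Thus $\inc(A^c)=\dec(B^{c+1})=c$.

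\smallskip
\noindent\emph{Case 3: $r=0$ and $c=m$.}
If $\ell=0$, then $m=j+1$, the list $A^m$ begins with
$A_1\mid\cdots\mid A_j\mid v$, and $B^1=v\mid B_1\mid\cdots\mid B_k$. Thus
$\inc(A^m)=\dec(B^1)=j+1$. If $\ell=1$, then $B^1$ is obtained by prefixing
$v$ to $B_1$, so $\dec(B^1)=j$. On the other side, either $j<k$ and $v$ is
appended to $A_{j+1}$, where monotonicity has already failed, or $j=k$ and
$v$ is appended to the last block. Either way $\inc(A^m)=j$.

\smallskip
It remains to compare pinnacles. Let $P=(P_1,\ldots,P_k)$, where
$P_i=\Pword(A_i)=\Pword(B_i)$, and apply~\eqref{eq:pinnacles}. If
$\ell\ne r$, neither insertion changes $P$. If $\ell=r=1$, both replace
$P_c,P_{c+1}$ by the single word $P_c\,v\,P_{c+1}$. If $\ell=r=0$, each adds
an empty word to $P$ in one of the first $j+1$ positions. The choice of
position does not matter: the blocks $A_1,\ldots,A_j$ are increasing, so
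$P_1,\ldots,P_j$ are themselves empty.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By induction on size, we construct an isomorphism of rooted trees
$\Theta:\cI\to\cD$ such that every $A$ matches $\Theta(A)$. The empty list
is sent to itself. Suppose that $B=\Theta(A)$ has been defined, fix a type
$(\ell,r)$, and use the notation of Lemma~\ref{lem:shift}. By
Definition~\ref{def:trees}, the children of $A$ in $\cI$ of type $(\ell,r)$
are exactly $A^1,\ldots,A^m$, and the children of $B$ in $\cD$ of type
$(r,\ell)$ are exactly $B^1,\ldots,B^m$. (There are none on either side if
$m\le0$.) Set
\[
  \Theta(A^c)=B^{c^*}.
\]
Since $c\mapsto c^*$ permutes $[m]$, the four types together give a
bijection from the children of $A$ in $\cI$ to those of $B$ in $\cD$. By
Lemma~\ref{lem:shift}, each child matches its image. This completes the
induction.

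The theorem is trivial for $n=0$, so let $n\ge1$. As $\Theta$ preserves size
and the number of blocks, Lemma~\ref{lem:avoidance} shows that it restricts
to a bijection $\Av_n(2143)\to\Av_n(1243)$. It turns steps of type
$(\ell,r)$ into steps of type $(r,\ell)$, so it interchanges $\DT$ and $\AT$
by~\eqref{eq:type}. It preserves $\Pword$ because $\pi$ matches
$\Theta(\pi)$. Finally, reversal maps $\Av_n(1243)$ bijectively onto
$\Av_n(3421)$, interchanges $\DT$ and $\AT$ again, and reverses $\Pword$.
Hence $\Phi=\rev\circ\,\Theta$ has all the stated properties.
\end{proof}

\begin{example}[The steps in Example~\ref{ex:preview}]
For $\pi=1724653$ the construction runs as follows. The last column is the
common value of $\inc(\pi_{\le v})$ and $\dec(\Theta(\pi_{\le v}))$, which
serves as $j$ in the next row.
\[
\begin{array}{c|c|ccc|l|l|c}
v & (\ell,r) & m & c & c^* & \pi_{\le v} & \Theta(\pi_{\le v})
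  & \inc=\dec\\ \hline
1 & (0,0) & 1 & 1 & 1 & 1 & 1 & 1\\
2 & (0,0) & 2 & 2 & 1 & 1\mid2 & 2\mid1 & 2\\
3 & (0,0) & 3 & 3 & 1 & 1\mid2\mid3 & 3\mid2\mid1 & 3\\
4 & (1,0) & 3 & 2 & 3 & 1\mid24\mid3 & 3\mid2\mid41 & 2\\
5 & (0,1) & 3 & 3 & 3 & 1\mid24\mid53 & 3\mid2\mid415 & 2\\
6 & (1,1) & 2 & 2 & 2 & 1\mid24653 & 3\mid26415 & 1\\
7 & (1,1) & 1 & 1 & 1 & 1724653 & 3726415 & 0
\end{array}
\]
To compute $\Theta^{-1}$, one fills in the same table starting from the
ancestors of $3726415$ and recovers $c$ from $c^*$ in each row.
\end{example}

\section{Consequences}\label{sec:consequences}

\subsection{Reversal}

The map $\rev\circ\,\Phi\circ\rev$ is a bijection
$\Av_n(3412)\to\Av_n(1243)$ that preserves $\DT$ and $\AT$ and reverses
$\Pword$. As Zhang and Zhao observed for their map~\cite[Theorem~1.2]{ZZ},
this gives the case $\{1243,3412\}$ of Burstein's conjecture.

\subsection{Generating functions}

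The proof also computes the common distribution. Give a vertex $A$ of $\cI$
the label $(k,j)$, where $k$ is its number of blocks and $j=\inc(A)$. Fix a
type $(\ell,r)$ with $k'=k+1-\ell-r\ge1$, and define $m$ by~\eqref{eq:m}.
By the three cases in the proof of Lemma~\ref{lem:shift}, the children of
this type have the following labels, counted with multiplicity:
\begin{equation}\label{eq:rule}
  (k,j)\longrightarrow
  \begin{cases}
    (k',0),\ldots,(k',m-1), & r=1,\\
    (k',1),\ldots,(k',m-1),\ (k',j+1-\ell), & r=0.
  \end{cases}
\end{equation}
For $n\ge1$ and $\tau\in\{2143,3421\}$, the polynomial
\[
  \sum_{\pi\in\Av_n(\tau)}\ \prod_{a\in\DT(\pi)}x_a\prod_{b\in\AT(\pi)}y_b
\]
is therefore the total weight of the $n$-step walks under~\eqref{eq:rule}
from $(0,0)$ to a label with $k=1$. Here the $v$th step has weight
$x_v^{r}y_v^{\ell}$ if its type is $(\ell,r)$.

\subsection{Dumont permutations of the first kind}

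The $\tau$-avoiding Dumont permutations of the first kind form the set
\[
  D^1_{2n}(\tau)=\{\pi\in\Av_{2n}(\tau):\DT(\pi)=\{2,4,\ldots,2n\}\}.
\]
Since $\Phi$ preserves $\DT$, we recover the conjecture of Burstein and
Jones in the refined form proved in~\cite{DLZ,ZZ}.

\begin{corollary}
For each $n\ge0$, the map $\Phi$ takes $D^1_{2n}(2143)$ bijectively onto
$D^1_{2n}(3421)$, keeping the ascent tops and reversing the pinnacle word.
\end{corollary}

Both sets are counted by the walks above that have $2n$ steps, with $r=1$
exactly at the even-numbered steps. For $n=1,\ldots,5$ this gives
$1,2,7,36,239$.

\begin{thebibliography}{9}

\bibitem{ALR}
M.~H. Albert, S.~Linton, and N.~Ru\v{s}kuc,
\newblock The insertion encoding of permutations,
\newblock \emph{Electron. J. Combin.} \textbf{12} (2005), no.~1,
Paper No.~R47.

\bibitem{Burstein}
A.~Burstein,
\newblock Distribution of sets of descent tops and descent bottoms on
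restricted permutations,
\newblock \emph{Discrete Math. Theor. Comput. Sci.} \textbf{26} (2025),
no.~1, Paper No.~8.

\bibitem{BJ}
A.~Burstein and O.~Jones,
\newblock Enumeration of Dumont permutations avoiding certain four-letter
patterns,
\newblock \emph{Discrete Math. Theor. Comput. Sci.} \textbf{22} (2021),
no.~2, Paper No.~7.

\bibitem{DLZ}
Y.~Dong, L.~L. Liu, and T.~Zhao,
\newblock Descent tops and pinnacles on 2143- and 3421-avoiding
permutations,
\newblock preprint (2026), arXiv:2610.01077.

\bibitem{FV}
J.~Fran\c{c}on and G.~Viennot,
\newblock Permutations selon leurs pics, creux, doubles mont\'ees et double
descentes, nombres d'Euler et nombres de Genocchi,
\newblock \emph{Discrete Math.} \textbf{28} (1979), 21--35.

\bibitem{West}
J.~West,
\newblock Generating trees and the Catalan and Schr\"oder numbers,
\newblock \emph{Discrete Math.} \textbf{146} (1995), 247--262.

\bibitem{ZZ}
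Z.-R. Zhang and H.~Zhao,
\newblock Two refined Wilf-equivalences for patterns of length 4 and a
conjecture on Dumont permutations of the first kind,
\newblock preprint (2026), arXiv:2610.30975.

\bibitem{ZZY}
R.~D.~P. Zhou, Y.~Zang, and S.~H.~F. Yan,
\newblock Further refinements of Wilf-equivalence for patterns of length 4,
\newblock \emph{J. Combin. Theory Ser. A} \textbf{204} (2024),
Paper No.~105863.

\end{thebibliography}
\end{document}
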